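\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spherical designs of harmonic index $2e$]{The asymptotic Fisher type inequality for spherical designs of harmonic index $2e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
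A spherical design of harmonic index $t$ is a finite subset $Y$ of the unit sphere $S^{n-1}\subseteq\R^n$ over which every homogeneous harmonic polynomial of degree $t$ sums to zero.
For fixed $t=2e$ and $n\to\infty$, Zhu, Bannai, Bannai, Kim and Yu showed that the Fisher type lower bound for $|Y|$ is asymptotic to a constant times $n^e$, and that for $e\geq3$ it is not attained in large dimensions.

We prove that $|Y|\geq(1-o(1))\,n^e/e!$ if $e$ is even, and that $|Y|\geq(2^{1-e}-o(1))\,n^e/e!$ if $e$ is odd.
This improves the constant for every $e\geq2$.
When $4$ divides $t$, the single index $t$ thus forces, to leading order, the full Delsarte--Goethals--Seidel bound for spherical $t$-designs.
We in fact bound the dimension of the space of forms of degree $e$ restricted to $Y$, and for this dimension both constants are best possible.
We also obtain the asymptotic non-existence of tight designs of harmonic index $T$ for every set $T$ of even integers such that $4$ divides $\max T$ and some smaller positive even integer is missing from $T$.
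\end{abstract}

\maketitle

\noindent
Keywords: spherical design of harmonic index, Fisher type lower bound, tight design, Gegenbauer polynomial, Hermite polynomial, moment tensor

\section{Introduction and spherical designs of harmonic index $t$ (or $T$)}

\noindent
We write $S^{n-1}$ for the unit sphere of $\R^n$, $\x\cdot\y$ for the standard inner product, and $\mathrm{Harm}_k^n$ for the space of real homogeneous harmonic polynomials of degree $k$ on $\R^n$.

\begin{definition}[Harmonic index]
A Borel probability measure $\mu$ on $S^{n-1}$ has \emph{harmonic index $t$} if $\int f\,d\mu=0$ for all $f\in\mathrm{Harm}_t^n$.
A finite non-empty set $Y\subset S^{n-1}$ is a \emph{spherical design of harmonic index $t$} if the uniform measure on $Y$ has this property.
It is a design of \emph{harmonic index $T$} if this holds for every $t\in T$.
\end{definition}

The choice $T=\{1,\dots,t\}$ gives the spherical $t$-designs of Delsarte--Goethals--Seidel \cite{DGS} (1977).
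They proved that a spherical $2e$-design has at least
\begin{equation}\label{eq:DGS}
\binom{n+e-1}{e}+\binom{n+e-2}{e-1}=(1+o(1))\frac{n^e}{e!}\qquad(n\to\infty)
\end{equation}
points. Behind this bound lies the observation that $|Y|$ is at least the dimension of any space of functions on $Y$.

\begin{definition}[Rank]
The \emph{rank} $r_e(\mu)$ is the dimension of the image in $L^2(\mu)$ of the space of homogeneous polynomials of degree $e$.
For the uniform measure on a finite set $Y$ we write $r_e(Y)$. Thus $r_e(Y)\leq|Y|$.
\end{definition}

Bannai--Okuda--Tagami \cite{BOT} (2015) gave a Fisher type lower bound for a single harmonic index.
Okuda--Yu \cite{OY} showed that it is not attained for $t=4$ and $n\geq3$.
The work closest to ours is that of Zhu--Bannai--Bannai--Kim--Yu \cite{Z}.
They treated $t=6$, $t=8$ and several sets $T$, found the asymptotics of the bound for fixed $t=2e$, and deduced that for $e\geq 3$ it is not attained when $n$ is large.
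They pointed out that the bound has the same order $n^e$ as \eqref{eq:DGS}, and they raised (for small $n$) the problem of excluding designs whose size is merely close to it.
The recent papers \cite{HNTW,MN} study the complementary question of which indices a fixed set can have.
We know of no improvement in the literature of the constant found in \cite{Z}.

Our purpose is to determine the smallest possible rank $r_e(Y)$ of a design of harmonic index $2e$, asymptotically in $n$.
Section~\ref{sec:main} contains the statements and an application to tight designs.
Sections~\ref{sec:moments} and~\ref{sec:tensors} set up a calculus for the moment tensors of $\mu$.
In Section~\ref{sec:vanishing} we show that harmonic index $2e$ forces the lower moments to look like those of a mixture of Gaussian measures.
The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} discusses what remains open.

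We borrow the following ideas:
(i) the comparison of rank, trace and Hilbert--Schmidt norm which underlies the Welch bounds \cite{W},
(ii) the detection of Gaussian behaviour by contractions of tensors, as in the fourth moment theorem of Nualart--Peccati \cite{NP},
(iii) the monogamy of entanglement \cite{CKW}, which suggested Lemma~\ref{lem:link}(3), and
(iv) the classical inclusion--exclusion count for Steiner systems $S(j-1,j,2j)$.
We prove the versions that we need.

\section{Fisher type lower bounds and the main theorems}\label{sec:main}

\noindent
Let $Q_{n,k}$ be the Gegenbauer polynomial of degree $k$ for $S^{n-1}$, normalized by $Q_{n,k}(1)=\dim\mathrm{Harm}_k^n$.
The Hermite polynomial with variance $X$ is
\[
H_k(s;X)=\sum_{i}\binom{k}{2i}(2i-1)!!\,(-X)^i s^{k-2i},
\]
and we put $h_k(s)=H_k(s;1)$. We shall use the product formula
\begin{equation}\label{eq:product}
H_kH_l=\sum_i\binom ki\binom li\,i!\,X^iH_{k+l-2i}.
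\end{equation}
Let $G_{n,k}(s)$ be the monic multiple of $Q_{n,k}(s/\sqrt n)$. The recurrence
\[
G_{n,k+1}=sG_{n,k}-\frac{nk(n+k-3)}{(n+2k-2)(n+2k-4)}\,G_{n,k-1}
\]
shows that $G_{n,k}\to h_k$ coefficientwise as $n\to\infty$.

The known bound is the following.

\begin{theorem}[{\cite[Theorem 1.2]{BOT}, \cite[Theorem 5.1]{Z}}]
Let $e\geq2$ be fixed. A spherical design $Y\subset S^{n-1}$ of harmonic index $2e$ satisfies
\[
|Y|\geq 1-\frac{Q_{n,2e}(1)}{\min_{[-1,1]}Q_{n,2e}}=(B_{2e}+o(1))\,n^e,
\qquad B_{2e}=\frac{1}{-\min_{\R}h_{2e}}.
\]
\end{theorem}

Put $\gamma_e=1$ if $e$ is even, and $\gamma_e=2^{1-e}$ if $e$ is odd. Our main results are as follows.

\begin{theorem}\label{thm:main}
Let $e\geq2$ be fixed. Every probability measure $\mu$ of harmonic index $2e$ on $S^{n-1}$ satisfies
\[
r_e(\mu)\geq(\gamma_e-o(1))\frac{n^e}{e!}\qquad(n\to\infty),
\]
uniformly in $\mu$. In particular, every spherical design of harmonic index $2e$ has at least $(\gamma_e-o(1))n^e/e!$ points.
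Moreover, the minimum of $r_e(Y)$ over all such designs $Y\subset S^{n-1}$ is $(\gamma_e+o(1))n^e/e!$.
\end{theorem}

For even $e$, the measure also has asymptotically the same lower even moments as the invariant measure on the sphere.

\begin{theorem}\label{thm:moments}
Let $e\geq 2$ and $k\leq2e$ be even. Uniformly over the probability measures $\mu$ of harmonic index $2e$ on $S^{n-1}$,
\[
n^{k/2}\iint(\x\cdot\y)^k\,d\mu(\x)\,d\mu(\y)\longrightarrow(k-1)!!\qquad(n\to\infty).
\]
\end{theorem}

\begin{remark}
We have $\gamma_e/e!>B_{2e}$ for every $e\geq2$.
Indeed, apply the $e$-point Gauss quadrature for the normal law of variance $2$ to the polynomial $h_{2e}(s)-H_e(s;2)^2$, whose degree is less than $2e$.
This gives
\[
-\min h_{2e}\geq2^ee!-(2e-1)!!>2^{e-1}e!.
\]
The table lists the constants $C$ in the bounds $|Y|\geq(1-o(1))n^e/C$ for some sets $T$ with $\max T=2e$ considered in \cite{Z}. Theorem~\ref{thm:main} uses only the largest index.
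\[
\begin{array}{c|cccccc}
T&\{6\}&\{6,2\}&\{8\}&\{8,4\}&\{10,6,2\}&\{12,8,4\}\\ \hline
\text{\cite{Z}}&103.2\ldots&26.25&3031.9\ldots&252&2196.5\ldots&27720\\
\text{Theorem \ref{thm:main}}&24&24&24&24&1920&720
\end{array}
\]
\end{remark}

We first dispose of the easy half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:construction}
There are designs $Y\subset S^{n-1}$ of harmonic index $2e$ with $r_e(Y)\leq(\gamma_e+o(1))n^e/e!$.
\end{proposition}

\begin{proof}
By Seymour--Zaslavsky \cite{SZ}, a sphere of positive dimension carries spherical $2e$-designs of all sufficiently large sizes.
Since always $r_e(Y)\leq\binom{n+e-1}{e}$, this settles even $e$.

Let $e$ be odd. Split $\R^n=V_1\oplus V_2$ orthogonally, with dimensions $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and write $\x=\x_1+\x_2$.
If $Y_i$ is a $2e$-design on the unit sphere of $V_i$, then $\sum_{\y\in Y_i}(\x\cdot\y)^{2e}=c_i|Y_i|\,|\x_i|^{2e}$, where $c_i$ is a positive rational number depending only on $e$ and $\dim V_i$.
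Choose the sizes so that $c_1|Y_1|=c_2|Y_2|$, and put $Y=Y_1\cup Y_2$.
Then $\sum_{\y\in Y}(\x\cdot\y)^{2e}$ is a multiple of $|\x_1|^{2e}+|\x_2|^{2e}$, and so it is divisible by $|\x|^2$.
For $f\in\mathrm{Harm}_{2e}^n$, the operator $f(\partial)$ kills every form of degree $2e$ divisible by $|\x|^2$. Hence $\sum_{\y\in Y}f(\y)=0$.
Finally, $r_e(Y)\leq\sum_i\binom{\dim V_i+e-1}{e}=(2+o(1))(n/2)^e/e!$.
\end{proof}

Suppose that $F=1+\sum_{k\in T}f_kQ_{n,k}$ is non-negative on $[-1,1]$.
Delsarte's method gives $|Y|\geq F(1)$ for every design $Y$ of harmonic index $T$.
We call $Y$ \emph{tight} if equality holds for some such $F$. This includes the tight designs of \cite[Section 3]{Z}.
The next result applies, for instance, to the sets $\{8,2\}$, $\{8,4\}$, $\{8,6\}$ and $\{12,8,4\}$, which were treated one at a time in \cite{Z}.

\begin{corollary}
Let $e$ be even, and let $T$ be a proper subset of $\{2,4,\dots,2e\}$ containing $2e$.
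Then $S^{n-1}$ carries no tight design of harmonic index $T$ when $n$ is sufficiently large.
\end{corollary}

\begin{proof}
Suppose that tight designs exist for infinitely many $n$, and put $F_n(s)=F(s/\sqrt n)$.
This polynomial is non-negative on $[-\sqrt n,\sqrt n]$, and it has mean $1$ for a probability density which tends locally uniformly to the standard normal density.
So its coefficients are bounded, and along a subsequence $F_n\to F_\infty=1+\sum_{k\in T}c_kh_k$, with $F_\infty\geq0$ on $\R$.
We have $|Y|=F_n(\sqrt n)=(c_{2e}+o(1))n^e$. By Theorem~\ref{thm:main}, $c_{2e}\geq1/e!$.

Gauss quadrature at the zeros $s_i$ of $h_e$, applied to $F_\infty-c_{2e}h_e^2$, gives $1-c_{2e}e!=\sum_iw_iF_\infty(s_i)$ with $w_i>0$.
Hence $c_{2e}=1/e!$, and each $s_i$ is a multiple zero of $F_\infty$.
So $F_\infty=h_e^2/e!$. By \eqref{eq:product}, $T=\{2,4,\dots,2e\}$, a contradiction.
\end{proof}

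\section{The moment tensors of a measure of harmonic index $2e$}\label{sec:moments}

\noindent
From now on we fix $e\geq2$, an infinite set of dimensions $n$, and for each such $n$ a measure $\mu=\mu_n$ of harmonic index $2e$ on $S^{n-1}$.
We also fix a non-principal ultrafilter on this set. All limits in $n$, and the symbols $o$ and $O$, refer to the ultrafilter, so every bounded sequence has a limit.
Since these choices are arbitrary, it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:moments} in this sense.
We suppress the index $n$. Let $\x,\y$ be independent random points with law $\mu$, and put
\[
s=\sqrt n\,\x\cdot\y .
\]

The $k$ factors of $(\R^n)^{\otimes k}$ are called \emph{legs}.
For tensors $u,w$ of order $k$, not necessarily symmetric, let $u\cdot w$ and $|u|$ be the Euclidean inner product and norm, and put
\[
\langle u,w\rangle=n^{-k/2}\,u\cdot w,\qquad \|u\|=n^{-k/4}|u|,\qquad u(\x)=u\cdot\x^{\otimes k}.
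\]
Let $\V_k$ be the space of sequences $u$ with $\|u\|$ bounded, modulo those with $\|u\|\to0$.
It is a Hilbert space (the ultraproduct) for the inner product $\lim\langle u,w\rangle$, which we again denote by $\langle u,w\rangle$.

An \emph{operator on} a set $J$ of legs is a sequence of linear maps of the corresponding factors with bounded operator norm $\|\cdot\|_\op$. It acts on $\V_k$.

The letter $\varphi$ always denotes a sequence of Borel functions on the spheres with $|\varphi|\leq1$. The \emph{moment tensors} are
\[
m_k(\varphi)=n^{k/2}\,\E\bigl[\varphi(\x)\x^{\otimes k}\bigr],\qquad m_k=m_k(1).
\]
For a tensor $u$, and an operator $Z$ on all $k$ legs, we have
\begin{align}
\langle u,m_k(\varphi)\rangle&=\E[\varphi(\x)u(\x)],\label{eq:eval}\\
\langle m_k(\varphi),Zm_k(\varphi)\rangle&=n^{k/2}\,\E\bigl[\varphi(\x)\varphi(\y)\,\x^{\otimes k}\cdot Z\y^{\otimes k}\bigr].\label{eq:kernel}
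\end{align}

\begin{lemma}\label{lem:moments}
Let $1\leq k\leq2e$. Below, $C$ depends only on $e$, and $n$ is large.
\begin{enumerate}[$(1)$]
\item $\E s^{2e}\leq C$ and $\|m_k(\varphi)\|\leq C$.
\item $\E[1_B(\x)|u(\x)|]\leq C\|u\|\,\mu(B)^{1-k/2e}$ for all tensors $u$ of order $k$ and all Borel sets $B$.
\item If $P$ is an orthogonal projection of rank $o(n)$ on one leg, then $Pm_k(\varphi)=0$ in $\V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$ we have $z^{2e}\leq2G_{n,2e}(z)+C$ on $\R$.
If $v$ is a unit vector, then $G_{n,2e}(\sqrt n\,\x\cdot v)$ lies in $\mathrm{Harm}_{2e}^n$ as a function on the sphere, so it has mean zero. Hence
\begin{equation}\label{eq:marginal}
\E(\sqrt n\,\x\cdot v)^{2e}\leq C .
\end{equation}
This gives $\E s^{2e}\leq C$. If $\varphi$ vanishes outside $B$, then \eqref{eq:kernel} and H\"older's inequality give
\[
\|m_k(\varphi)\|^2=\E[\varphi(\x)\varphi(\y)s^k]\leq C\mu(B)^{2-k/e}.
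\]
This proves (1), and (2) follows from \eqref{eq:eval} with $\varphi=1_B\operatorname{sgn}u$.

If $P$ has rank $d$, then \eqref{eq:marginal} and Minkowski's inequality give $\E|P\y|^{2e}\leq C(d/n)^e$.
By \eqref{eq:marginal} again, $\sqrt n\,\x\cdot P\y$ has $L^{2e}$ norm $O(\sqrt{d/n})$.
Now (3) follows from $\|Pm_k(\varphi)\|^2=\E[\varphi(\x)\varphi(\y)(\sqrt n\,\x\cdot P\y)s^{k-1}]$.
\end{proof}

By (2), the map $u\mapsto u(\x)$ is continuous for the norm $\lim\E|u(\x)|$ when $k\leq2e$.
We call $u\in\V_k$ \emph{null} if $\E|u(\x)|\to0$, or equivalently if $u$ is orthogonal to all the $m_k(\varphi)$.
For $k<2e$, part (2) shows that $u$ is null as soon as $u(\x)\to0$ in probability.

Let $\tr_{ab}$ denote the contraction of the legs $a$ and $b$. We always have $\|\tr_{ab}u\|\leq n\|u\|$.
We call $u\in\V_k$ \emph{traceless} if $\|\tr_{ab}u\|=o(n)$ for all $a\neq b$.

\begin{lemma}\label{lem:traceless}
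If $u\in\V_{2e}$ is traceless, then $\E u(\x)\to0$.
\end{lemma}

\begin{proof}
The harmonic component of the form $f(\x)=u(\x)$ is
\[
\sum_{i=0}^e\frac{(-1)^i|\x|^{2i}\Delta^if}{2^i\,i!\prod_{l=1}^i(n+4e-2-2l)},
\]
and it has mean zero. For $i\geq1$, the form $\Delta^if$ is given by a sum of boundedly many $i$-fold contractions of $u$, each of norm $o(n^i)$.
So $\E|\Delta^if|=o(n^i)$ by Lemma~\ref{lem:moments}(2).
\end{proof}

The harmonic index will be used only through these two lemmas.
Our plan is to build, out of any non-Gaussian part of a lower moment, a traceless tensor of order exactly $2e$ with non-negative values, and then to apply Lemma~\ref{lem:traceless}.

\section{Diffuse tensors, connected tensors and contractions}\label{sec:tensors}

\subsection{Diffuse and thin tensors}
Let $J$ be a set of legs, with complement $J^c$.
Regard a tensor $u$ of order $k$ as a matrix with rows indexed by $J$ and columns by $J^c$.
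Its rank is called the \emph{$J$-rank} of $u$, and we put $\rho_J(u)=n^{-k/2}uu^{\top}$.
Thus $\langle u,Zu\rangle=\tr(Z\rho_J(u))$ for every operator $Z$ on $J$.

\begin{definition}
A sequence $u$ is \emph{flat on $J$} if $\|\rho_J(u)\|_\op=O(n^{-|J|})$.
An element $u\in\V_k$ is \emph{diffuse on $J$} if $Zu=0$ for every operator $Z$ on $J$ of rank $o(n^{|J|})$.
It is \emph{thin on $J$} if it is orthogonal to all the elements diffuse on $J$.
We write $T_J$ for the orthogonal projection onto the thin elements.
\end{definition}

The following facts are immediate. Flat implies diffuse, and both properties pass to subsets of $J$.
An element of $J$-rank $o(n^{|J|})$ is thin on $J$.
The elements diffuse on $J$ form a closed subspace which is invariant under all operators on $J$ and all operators on $J^c$. So $T_J$ commutes with these operators.

For $M>0$, let $F_M$ be the spectral projection of $\rho_J(u)$ for the interval $[0,Mn^{-|J|}]$. We call $F_Mu$ the \emph{truncation of $u$ on $J$}. It is flat on $J$.

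\begin{lemma}\label{lem:truncation}
\begin{enumerate}[$(1)$]
\item Let $u$ be diffuse on $J$ and $\varepsilon>0$. There is $\delta>0$ such that $\|Pu\|\leq\varepsilon$ in $\V_k$ for all projections $P$ on $J$ of rank at most $\delta n^{|J|}$.
\item For every $u\in\V_k$ we have $F_Mu\to u-T_Ju$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then for each $i$ there is $P^{(i)}$ of rank at most $n^{|J|}/i$ with $\lim\|P^{(i)}u\|>\varepsilon$.
In dimension $n$, take $P=P^{(i)}$ for the largest $i\leq n$ such that $\|P^{(i)}u\|>\varepsilon$ in that dimension.
Then $P$ has rank $o(n^{|J|})$ and $Pu\neq0$, a contradiction.

For (2), note that $F_MT_Ju=T_JF_Mu=0$, and that $1-F_M$ has rank at most $\|u\|^2n^{|J|}/M$. Now apply (1) to $u-T_Ju$.
\end{proof}

\subsection{Connected tensors}
Let $\Q\subset\V_2$ be the subspace given by the sequences of matrices with bounded operator norm.
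Let $\U$ run through the finite-dimensional subspaces of $\Q$ which contain the identity matrix, directed by inclusion.
For each $\U$ choose a basis $q_0,\dots,q_r$, with $q_0$ the identity, which is orthonormal for $\langle\ ,\ \rangle$ in each dimension.
Let $\Pi^\U_{ab}$ be the orthogonal projection onto its span, acting on the legs $a<b$.

As $\U$ increases, $\Pi_{ab}^\U$ converges strongly on $\V_k$ to the projection $\Pi_{ab}=\Pi_{ba}$ onto the closed span of all $q\otimes w$, where $q\in\Q$ is placed on the legs $a,b$.
This span is invariant under operators on a single leg, so $\Pi_{ab}$ commutes with them.
We write $\Pi^0_{ab}$ for the projection defined by $q_0$ alone. Then $\|\Pi^0_{ab}u\|=\|\tr_{ab}u\|/n$, so $u$ is traceless if and only if all the $\Pi^0_{ab}u$ vanish.

Projections attached to disjoint pairs commute.
If two pairs share exactly one leg, then the product of the rank one projections defined by unit vectors $q,q'\in\Q$ has norm at most $\|q\|_\op\|q'\|_\op/n$. Hence
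\begin{equation}\label{eq:overlap}
\Pi_{ab}\Pi_{bc}=0\qquad(a,b,c\text{ distinct}).
\end{equation}
We can therefore define orthogonal projections
\[
D_J=\prod_{\{a,b\}\subset J}(1-\Pi_{ab})=\sum_{\mathfrak m}(-1)^{|\mathfrak m|}\prod_{\{a,b\}\in\mathfrak m}\Pi_{ab},
\]
where $\mathfrak m$ runs through the partial matchings of $J$.
The same sum formed with $\Pi^\U$ is a symmetric operator $D_J^\U$ on $J$, bounded independently of $\U$, and $D_J^\U\to D_J$ strongly.
When $J$ consists of all the legs we write $D$ for $D_J$.

We call $u$ \emph{connected} if $Du=u$. Connected tensors are traceless.
One may think of $Dm_k(\varphi)$ as the part of the $k$-th moment which is not explained by a mixture of Gaussian measures.

\subsection{Links and contractions}
For an operator $L$ on a set of legs containing $b$, let $\tr_bL$ be its partial trace over the leg $b$.

\begin{definition}
Let $b\notin I$. A \emph{link at $(I,b)$} is a sequence of positive semidefinite maps $L$ on the legs $I\cup\{b\}$ with $\|\tr_bL\|_\op=O(1/n)$.
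An element $u$ is \emph{unlinked at $(I,b)$} if $Lu=0$, or equivalently $\langle u,Lu\rangle=0$, for all such $L$.
\end{definition}

Links are bounded, by the standard inequality $L\leq n(\tr_bL)\otimes1$.
The projection $\Pi^\U_{ab}$ is a link both at $(\{a\},b)$ and at $(\{b\},a)$.

\begin{lemma}\label{lem:link}
\begin{enumerate}[$(1)$]
\item A link at $(I,b)$ is a limit in operator norm of operators of rank $O(n^{|I|-1})$. So an element diffuse on $I\cup\{b\}$ is unlinked at $(I,b)$.
\item A connected element is unlinked at $(\{a\},b)$ for all $a\neq b$.
\item Let $L$ be a link at $(I,b)$, and let $R$ be disjoint from $I\cup\{b\}$. If $u$ is diffuse on $R$, then $Lu$ is diffuse on $R\cup\{b\}$.
\item Let $u$ be thin on $J$ and diffuse on $J\setminus\{b\}$ for each $b\in J$. Then $u$ is unlinked at $(I,b)$ whenever $I\subset J^c$ and $b\in J$. If moreover $D_Ju=D_{J^c}u=u$, then $u$ is connected.
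\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\tr L=O(n^{|I|-1})$. Discard the eigenvalues smaller than $\varepsilon$.

(2) Here $\tr L=O(1)$, so boundedly many eigenvalues exceed $\varepsilon$.
A corresponding eigenvector, viewed as a matrix $q$ with $\|q\|=1$, satisfies $\varepsilon qq^\top/n\leq\tr_bL$.
So $q\in\Q$, and the projection onto $q$ kills $u$.

(3) By Lemma~\ref{lem:truncation}(2) we may assume that $u$ is flat on $R$.
Write $L=\sum_i\ell_i\ell_i^\top$, and let $L_i$ be the vector $\ell_i$ regarded as a linear map from the leg $b$ to the legs $I$. Then $\tr_bL=\sum_iL_iL_i^\top$.
We have $Lu=\sum_i\ell_i\otimes u_i$, where $u_i$ is the contraction of $u$ with $\ell_i$.

Let $\xi$ be a Euclidean unit vector on the legs $R\cup\{b\}$, and let $\xi\lrcorner$ denote contraction with $\xi$ over the legs $R$ only.
The full contraction of $Lu$ with $\xi$ is $\sum_iL_i(\xi\lrcorner u_i)$. Its squared Euclidean norm is at most
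\[
\Bigl\|\sum_iL_iL_i^\top\Bigr\|_\op\sum_i|\xi\lrcorner u_i|^2\leq\|\tr_bL\|_\op\,\|L\|_\op\,|\xi\lrcorner u|^2=O(n^{k/2-|R|-1}).
\]
So $Lu$ is flat on $R\cup\{b\}$.

(4) By (3) with $R=J\setminus\{b\}$, the element $Lu$ is diffuse on $J$, and so $\langle u,Lu\rangle=0$.
In particular $\Pi_{ab}u=0$ for $a\notin J$ and $b\in J$.
\end{proof}

Given sets $I$ and $I'$ of legs of $u$ and of $w$, and a bijection between them, we write $u*w$ for the contraction of $u\otimes w$ along this bijection.

\begin{lemma}\label{lem:contraction}
Let $u,w$ be bounded sequences, with $w$ flat on $I'$. Then $\|u*w\|\leq C\|u\|$, where $C$ depends only on $w$.
Moreover, $\|\tr_{bc}(u*w)\|=o(n)$ in each of the following cases:
\begin{enumerate}[$(1)$]
\item $b$ and $c$ are legs of $u$, and $\|\tr_{bc}u\|=o(n)$;
\item $b$ is a leg of $u$, $c$ is a leg of $w$, and $u$ is unlinked at $(I,b)$.
\end{enumerate}
In particular, a tensor product of traceless tensors is traceless.
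\end{lemma}

\begin{proof}
We have $\|u*w\|^2=n^{|I|}\tr\bigl(\rho_I(u)\rho_{I'}(w)\bigr)$. This gives the first claim, and also (1) on replacing $u$ by $\tr_{bc}u$.
In case (2), the same formula for $I\cup\{b\}$ and $I'\cup\{c\}$ reads
\[
\|\tr_{bc}(u*w)\|^2=n^2\langle u,Lu\rangle,\qquad L=n^{|I|-1}\rho_{I'\cup\{c\}}(w).
\]
Transported to the legs $I\cup\{b\}$, the map $L$ is a link, because $w$ is flat on $I'$.
For the last claim take $I=\emptyset$, and note that a link at $(\emptyset,b)$ has norm $O(1/n)$.
\end{proof}

\begin{proposition}\label{prop:null}
Let $k<2e$. Let $u\in\V_k$ be connected, diffuse on $I$, and unlinked at $(I,b)$ for all $b\notin I$.
Let $g$ be a traceless tensor of order $2(e-k+|I|)\geq0$ with $g(\x)\geq0$ on the sphere.
Then $g(\x)u(\x)^2\to0$ in probability. In particular, if $k=e+|I|$, then $u$ is null.
\end{proposition}

\begin{proof}
Let $u_M=F_Mu$ be the truncation on $I$.
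It is unlinked at each $(I,b)$, since $F_MLF_M$ is a link whenever $L$ is. Its traces over pairs of legs outside $I$ are $o(n)$.
By Lemma~\ref{lem:contraction}, the contraction $p=u_M*u_M$ along $I$ is bounded and traceless.

The value $p(\x)$ is the squared Euclidean norm of the tensor obtained by inserting $\x$ in all the legs of $u_M$ outside $I$. So $p(\x)\geq u_M(\x)^2$.
Lemma~\ref{lem:traceless}, applied to $g\otimes p$, gives $\E[g(\x)u_M(\x)^2]\to0$.
Finally, $u_M\to u$ as $M\to\infty$, and we conclude by Lemma~\ref{lem:moments}(2).
\end{proof}

\section{The vanishing of the connected moments}\label{sec:vanishing}

\noindent
The aim of this section is the following theorem.

\begin{theorem}\label{thm:vanishing}
We have $Dm_k(\varphi)=0$ for all $\varphi$ and all even $k$ with $2\leq k\leq2e-4$.
If $e$ is even or $e=3$, the same holds for $k=2e-2$.
Equivalently, every connected tensor of one of these orders is null.
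\end{theorem}

We first prove the following statement for $1\leq j\leq\max(1,e-2)$.
\begin{enumerate}
\item[$(\mathrm R_j)$] For all $k\leq2e-2$, all $\varphi$ and all sets $J$ of $j$ legs, the tensor $D_Jm_k(\varphi)$ is diffuse on $J$.
\end{enumerate}
Statement $(\mathrm R_1)$ is Lemma~\ref{lem:moments}(3).

\subsection{The proof of $(\mathrm R_j)$}
On $\V_{2j}$ we put $J=\{1,\dots,j\}$ and $J^c=\{j+1,\dots,2j\}$, and we regard tensors as square matrices.

\begin{lemma}\label{lem:transfer}
Let $j\leq e-2$. If $B=D_JD_{J^c}m_{2j}$ is diffuse on $J$, then $(\mathrm R_j)$ holds.
\end{lemma}

\begin{proof}
Let $P$ be a projection on $j$ legs of rank $o(n^j)$. Put $Z=D_J^\U PD_J^\U$ and $\kappa=n^{j/2}\,\x^{\otimes j}\cdot Z\y^{\otimes j}$. By \eqref{eq:kernel},
\[
\|PD_J^\U m_k(\varphi)\|^2\leq\E\bigl[|\kappa|\,|s|^{k-j}\bigr],\qquad
\E\kappa^2=\|(PD_J^\U\otimes PD_{J^c}^\U)m_{2j}\|^2 .
\]
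As $\U$ increases, $\lim_n\E\kappa^2$ tends to $\|(P\otimes P)B\|^2=0$.

Write $k-j=\alpha+\beta$ with $\alpha=\min(k,e)-j$, so that $0\leq\beta\leq e-2$.
The quantity $\E[\kappa^2s^{2\alpha}]=\langle m_{2j+2\alpha},(Z\otimes Z\otimes1)m_{2j+2\alpha}\rangle$ is bounded independently of $\U$, since $j+\alpha\leq e$.
For $M\geq1$ we get
\[
\E\bigl[|\kappa||s|^{k-j}\bigr]\leq M^{k-j}(\E\kappa^2)^{1/2}+\bigl(\E[\kappa^2s^{2\alpha}]\,\E[s^{2\beta}1_{|s|>M}]\bigr)^{1/2},
\]
and the last term is at most $C/M$ by Lemma~\ref{lem:moments}(1).
Take the limits in $n$, in $\U$ and in $M$, in this order. We obtain $PD_Jm_k(\varphi)=0$.
\end{proof}

\begin{proposition}\label{prop:R}
Statement $(\mathrm R_j)$ holds for $2\leq j\leq e-2$.
\end{proposition}

\begin{proof}
Assume $(\mathrm R_{j-1})$, and put $A=T_JB$ with $B$ as in Lemma~\ref{lem:transfer}. We must show that $A=0$.
Since $D_JA=D_{J^c}A=A$, we have $\|A\|^2=\langle A,B\rangle=\langle A,m_{2j}\rangle$. So it suffices to show that $A$ is null.
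We first check the following properties.
\begin{enumerate}
\item[(A1)] $A$ is represented by positive semidefinite matrices.
\item[(A2)] $A$ is thin on $J$ and on $J^c$, and it is diffuse on every proper subset of $J$ and of $J^c$.
\item[(A3)] $A$ is connected.
\end{enumerate}

The elements with a positive semidefinite representative form a closed set, as one sees by replacing each matrix by the nearest positive semidefinite one.
This set contains $m_{2j}$ and $D_J^\U D_{J^c}^\U m_{2j}$, hence also $B$.
For a positive semidefinite representative of $B$, the projections $F_M$ on $J$ are spectral projections of $B$ itself.
So (A1) follows from $A=\lim_M(1-F_M)B$.

Let $b\in J$. By \eqref{eq:overlap}, $D_J=(1-\sum_{a\in J\setminus\{b\}}\Pi_{ab})D_{J\setminus\{b\}}$.
The element $z=D_{J\setminus\{b\}}m_{2j}$ is diffuse on $J\setminus\{b\}$ by $(\mathrm R_{j-1})$.
So is $\Pi_{ab}z$, by Lemma~\ref{lem:link}(3) applied to the links $\Pi_{ab}^\U$ at $(\{b\},a)$ with $R=J\setminus\{a,b\}$.
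The maps $D_{J^c}$ and $T_J$ commute with the operators on $J$, so $A$ is diffuse on $J\setminus\{b\}$.
Since $A$ is a symmetric matrix, (A2) follows. Then (A3) follows from Lemma~\ref{lem:link}(4).

Let $F_M$ now be the truncating projection of $A$ on the leg $1$.
The matrix $F_MAF_M$ also satisfies (A1)--(A3), it is flat on the leg $1$ and on the leg $j+1$, and it tends to $A$ as $M\to\infty$.
So it suffices to show that \emph{every $A$ which satisfies (A1)--(A3) and is flat on each of these two legs is null}.

For such an $A$ we have $A(\x)\geq0$. Moreover, by parts (1), (2) and (4) of Lemma~\ref{lem:link},
\begin{equation}\label{eq:unlinked}
A\text{ is unlinked at }(I,b)\quad\text{if } I\subset J,\ |I|\leq\max(1,j-2),\ b\notin I .
\end{equation}

\medskip\noindent\textbf{Case (1)}: $j=2$, or $e\not\equiv1\pmod j$.
Since $e\geq j+2$, we can write $e=lj+2j-a$ with $l\geq0$ and $0\leq a\leq\max(1,j-2)$.
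Apply Proposition~\ref{prop:null} with $u=A$, with a set $I\subset J$ of size $a$, and with $g=A^{\otimes l}$.
It gives $A(\x)^{l+2}\to0$ in probability. So $A$ is null.

\medskip\noindent\textbf{Case (2)}: $j\geq3$ and $e=lj+2j+1$ with $l\geq0$.
Put $I=\{1,\dots,j-2\}$, and let $u$ be the truncation of $A$ on $I$ at level $M$.
As in the proof of Proposition~\ref{prop:null}, $u$ is unlinked at each $(I,b)$, and its traces outside $I$ are $o(n)$.

Let $w=u*A$ be the contraction of the leg $1$ of $u$ with the leg $1$ of $A$. It has order $4j-2$.
Let $I'$ consist of the leg $j+1$ of $A$ and the legs $2,\dots,j-2$ of $u$.
As a linear map out of the legs $I'$, the tensor $w$ is a composition: first apply $A$ as a map out of its leg $j+1$, then apply $u$ as a map out of $I$.
The squared operator norms of these maps are $O(n^{j-1})$ and $O(n^2)$.
Since $j+1=(4j-2)/2-|I'|$, the tensor $w$ is flat on $I'$.

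Let $p$ be the contraction of $w$ along $I'$ with a second copy of $u$ along $I$, the leg $j+1$ of $A$ being matched with the leg $1$. It has order $4j+2$.
Both $u$ and $A$ are flat on the leg $1$, so Lemma~\ref{lem:contraction} and \eqref{eq:unlinked} show that the traces of $w$ outside $I'$ are $o(n)$.
A second application of Lemma~\ref{lem:contraction} shows that $p$ is bounded and traceless.

Fix $\x$. Let $N$ be the $n\times n$ matrix obtained by inserting $\x$ in all the legs of $A$ except $1$ and $j+1$. It is positive semidefinite.
For $\eta\in(\R^n)^{\otimes(j-3)}$, let $v_\eta\in\R^n$ be obtained from $u$ by inserting $\eta$ in the legs $2,\dots,j-2$ and $\x$ in the legs outside $I$.
Then $p(\x)=\sum_\eta v_\eta\cdot Nv_\eta$, the sum being over an orthonormal basis.
We may choose the basis to contain $\x^{\otimes(j-3)}$. Let $v$ be the corresponding vector.
We have $\x\cdot N\x=A(\x)$ and $\x\cdot Nv=w(\x)$, so by the Cauchy--Schwarz inequality
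\[
p(\x)\geq0,\qquad A(\x)p(\x)\geq w(\x)^2 .
\]

The tensor $A^{\otimes l}\otimes p$ is traceless of order $2e$. By Lemma~\ref{lem:traceless}, $A(\x)^lp(\x)\to0$ in probability, and hence so does $A(\x)^lw(\x)^2$.
Now let $M\to\infty$. Since $A$ is flat on the leg $1$, the tensor $w$ converges in $\V_{4j-2}$ to $A*A$, whose value is $|N\x|^2\geq A(\x)^2$.
By Lemma~\ref{lem:moments}(2), $A(\x)^{l+4}\to0$ in probability. So $A$ is null.
\end{proof}

\begin{corollary}\label{cor:diffuse}
For $k\leq2e-2$, the tensor $u=Dm_k(\varphi)$ is diffuse on every set $J$ with $|J|\leq\max(1,e-2)$.
\end{corollary}

\begin{proof}
We use induction on $|J|$, the empty set being trivial. Put $z=T_Ju$.
Since $T_J$ commutes with the operators on $J$ and on $J^c$, the element $z$ is diffuse on the proper subsets of $J$, and $D_Jz=D_{J^c}z=z$.
By Lemma~\ref{lem:link}(4) it is connected. Therefore
\[
\|z\|^2=\langle z,u\rangle=\langle z,m_k(\varphi)\rangle=\langle z,D_Jm_k(\varphi)\rangle=0
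\]
by $(\mathrm R_{|J|})$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:vanishing}}
Put $u=Dm_k(\varphi)$. Since $\|u\|^2=\langle u,m_k(\varphi)\rangle$, it is enough to show that $u$ is null.

\medskip\noindent\textbf{Case (1)}: $k=2$.
By $(\mathrm R_1)$ and Lemma~\ref{lem:truncation}(2), $m_2(\varphi)$ lies in the closure of $\Q$. So $u=0$.

\medskip\noindent\textbf{Case (2)}: $4\leq k\leq2e-6$.
Take $|J|=k/2+1\leq e-2$. Then $u$ is diffuse on $J$ by Corollary~\ref{cor:diffuse}.
It is also thin on $J$, since its $J$-rank is at most $n^{k/2-1}$. So $u=0$.

\medskip\noindent\textbf{Case (3)}: $k=2e-4\geq4$, or $(e,k)=(3,4)$.
Apply Proposition~\ref{prop:null} with $|I|=k-e$.
Its hypotheses follow from Corollary~\ref{cor:diffuse} and from Lemma~\ref{lem:link}(1) or (2), respectively.

\medskip\noindent\textbf{Case (4)}: $k=2j$, where $j=e-1\geq3$ is odd.
Here $u$ is diffuse on all sets of $j-1$ legs.
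For $|J|=j$, let $S_J$ be the orthogonal projection onto the closure of the space of elements of $J$-rank $O(n^{j-2})$.
Then $S_J=S_{J^c}$, and $S_J$ commutes with the operators on $J$ and on $J^c$.
Hence $u_J=S_Ju$ is thin on $J$, is diffuse on the proper subsets of $J$ and of $J^c$, and is connected by Lemma~\ref{lem:link}(4).

Fix $I$ with $|I|=j-1$. We claim that
\begin{equation}\label{eq:orth}
S_{I\cup\{c\}}\,u_{I\cup\{b\}}=0\qquad\text{for distinct }b,c\notin I .
\end{equation}
Put $J=I\cup\{b\}$ and let $\varepsilon>0$.
There is a projection $P$ on $J$ of rank $O(n^{j-2})$ with $\|Pu_J-u_J\|<\varepsilon$.
Let $F$ be the spectral projection of $\tr_bP$ for $[0,M/n]$.
Then $1-F$ has rank $O(n^{j-1}/M)$, so $\|Fu_J-u_J\|<\varepsilon$ for large $M$ by Lemma~\ref{lem:truncation}(1).
Now $L=FPF$ is a link at $(I,b)$, and $\|Lu_J-u_J\|<3\varepsilon$.

By Lemma~\ref{lem:link}(3) with $R=J^c\setminus\{c\}$, the element $Lu_J$ is diffuse on $R\cup\{b\}=(I\cup\{c\})^c$.
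Letting $\varepsilon\to0$, we see that so is $u_J$. The range of $S_{I\cup\{c\}}$ is thin on this set, and \eqref{eq:orth} follows.

Consider $z=u-\sum_{b\notin I}u_{I\cup\{b\}}$. It is connected and diffuse on $I$, and by \eqref{eq:orth} it is killed by every $S_{I\cup\{b\}}$.
So it is killed by all operators on $I\cup\{b\}$ of rank $O(n^{j-2})$, and by Lemma~\ref{lem:link}(1) it is unlinked at every $(I,b)$.
Since $k=e+|I|$, Proposition~\ref{prop:null} shows that $z$ is null.
Thus $\|z\|^2=\langle z,u\rangle=\langle z,m_k(\varphi)\rangle=0$. We have proved that
\[
\sum_{J\supset I}u_J=u\qquad\text{whenever }|I|=j-1 ,
\]
which is the defining equation of a Steiner system $S(j-1,j,2j)$, with vector coefficients.

Put $f(J)=u_J-u/(j+1)$. Then $\sum_{J\supset I}f(J)=0$ for $|I|=j-1$, and hence for all $I$ with $|I|\leq j-1$.
By inclusion--exclusion,
\[
f(J^c)=\sum_{I\subset J}(-1)^{|I|}\sum_{J'\supset I}f(J')=(-1)^jf(J).
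\]
But $f(J^c)=f(J)$ and $j$ is odd. So $f=0$, that is, $S_Ju=u/(j+1)$.
Since $S_J$ is a projection, $u=0$. \qed

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:moments}}\label{sec:proof}

\noindent
For $\U$ with orthonormal basis $q_0,\dots,q_r$, put
\[
X=X_\U(\x,\y)=\sum_{i=0}^rq_i(\x)q_i(\y)=n\,\x^{\otimes2}\cdot\Pi_{12}^\U\y^{\otimes2}.
\]
It will play the role of the conditional variance of $s$.
The projection $\Pi^0$ corresponds in the same way to the constant $1$. If $|J|=k$, then counting matchings gives
\[
n^{k/2}\,\x^{\otimes k}\cdot D_J^\U\y^{\otimes k}=H_k(s;X).
\]
We abbreviate $H_k=H_k(s;X)$.

Give $s$ weight $1$ and $X$ weight $2$. For a polynomial $\Psi(s,X)$ of weight at most $2e$, define
\[
\Lambda(\Psi)=\lim_\U\lim_n\E\,\Psi(s,X_\U).
\]
The limit exists, because $\E[X^ls^k]=\langle m_{k+2l},\Pi^\U_{12}\cdots\Pi^\U_{2l-1,2l}\,m_{k+2l}\rangle$ by \eqref{eq:kernel}.

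\begin{lemma}\label{lem:Lambda}
Put $a=\Lambda(H_{2e-2})$. Then $a=0$ if $e$ is even or $e=3$. Moreover $\Lambda((X-1)^e)=0$, and
\[
\Lambda\Bigl(\sum_{i=0}^eg_i(X)H_{2i}\Bigr)=\Lambda(g_0)+a\,g_{e-1}(1)
\]
for all polynomials $g_i$ with $\deg g_i\leq e-i$.
\end{lemma}

\begin{proof}
It suffices to prove the following two statements.
\begin{enumerate}[(i)]
\item $\Lambda((X-1)^lH_k)=0$ if $k+2l=2e$.
\item $\Lambda(X^lH_k)=0$ if $k+2l<2e$ and $k$ is one of the orders in Theorem~\ref{thm:vanishing}.
\end{enumerate}
Let $J$ be the set of the last $k$ legs.

In (i) the left side is $\langle w,m_{2e}\rangle$, where
\[
w=(\Pi_{12}-\Pi^0_{12})\cdots(\Pi_{2l-1,2l}-\Pi^0_{2l-1,2l})D_Jm_{2e}.
\]
A pair of legs either lies in $J$, or is one of the $l$ displayed pairs, or meets one of them in a single leg.
In each case its projection $\Pi^0$ kills $w$, by \eqref{eq:overlap} in the last case.
So $w$ is traceless, and Lemma~\ref{lem:traceless} applies.

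In (ii) the left side is $\langle w,m_{k+2l}\rangle$, where $w=\Pi_{12}\cdots\Pi_{2l-1,2l}D_Jm_{k+2l}$.
This $w$ lies in the closed span of the tensors $q^{(1)}\otimes\dots\otimes q^{(l)}\otimes v$ with $q^{(i)}\in\Q$ and $v$ connected.
By Theorem~\ref{thm:vanishing}, $v$ is null. So the value of such a product tends to $0$ in probability, and the product is null because its order is less than $2e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $e$ be even. From $\Lambda((X-1)^e)=0$ and H\"older's inequality we get $\Lambda((X-1)^i)=0$ for $1\leq i\leq e$. Thus
\begin{equation}\label{eq:X1}
\Lambda(X^i)=1\qquad(0\leq i\leq e).
\end{equation}
For even $k\leq 2e$, expand $s^k=\sum_i\binom k{2i}(2i-1)!!\,X^iH_{k-2i}$. Lemma~\ref{lem:Lambda} gives $\lim\E s^k=(k-1)!!\,\Lambda(X^{k/2})=(k-1)!!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:construction}, only the lower bound remains. Put
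\[
K=H_e-\lambda H_{e-2},\qquad
\lambda=\begin{cases}\frac{e^2}{2}(2-X)&\text{if $e$ is odd and $e\geq5$},\\ 0&\text{otherwise}.\end{cases}
\]
For fixed $\U$, we regard $K=K(\x,\y)$ as a symmetric kernel on the sphere.
It is the sum of $s^e$ and multiples of monomials $X^ls^k$ with $k\leq e-2$, $k+2l\leq e$ and $k\equiv e\pmod2$.
After multiplying these by powers of $|\x|^2$, it becomes a form of degree $e$ in $\x$.
So the integral operator on $L^2(\mu)$ with kernel $K$ has rank at most $r_e(\mu)$, and
\[
\bigl(\E K(\x,\x)\bigr)^2\leq r_e(\mu)\,\E K(\x,\y)^2 .
\]
On the diagonal $s=\sqrt n$, while $X(\x,\x)^l$ is the value of a bounded tensor of order $4l\leq2e$.
By Lemma~\ref{lem:moments}(2), $\E K(\x,\x)=(1+o(1))n^{e/2}$. Therefore
\[
\lim\frac{n^e}{r_e(\mu)}\leq\Lambda(K^2),
\]
and we must show that $\Lambda(K^2)\leq e!/\gamma_e$.

By \eqref{eq:product}, the coefficient of $H_{2e-2}$ in $K^2$ is $e^2X-2\lambda$.
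For odd $e\geq5$ it vanishes at $X=1$, and in the other cases $a=0$. So Lemma~\ref{lem:Lambda} gives
\begin{equation}\label{eq:K2}
\Lambda(K^2)=e!\,\Lambda\bigl(X^e+c\,X^{e-2}(2-X)^2\bigr),
\end{equation}
where $c=e^3/(4(e-1))$ for odd $e\geq5$, and $c=0$ otherwise.
If $e$ is even, then \eqref{eq:X1} gives $\Lambda(K^2)=e!$, as required.

Let $e$ be odd. Then $c\leq\binom e2$, since $e^2\leq2(e-1)^2$ for $e\geq4$.
For even $i\leq e-1$, we use $X=s^2-H_2$ and Lemma~\ref{lem:Lambda} to get
\[
\Lambda\bigl(X^{e-i}(2-X)^i\bigr)=\Lambda\bigl(s^2X^{e-1-i}(2-X)^i\bigr)\geq0,
\]
because the last polynomial is a square. The binomial theorem gives
\[
\sum_{i\text{ even}}\binom eiX^{e-i}(2-X)^i=2^{e-1}\bigl(1+(X-1)^e\bigr).
\]
Comparing with \eqref{eq:K2}, we conclude that
\[
\Lambda(K^2)\leq e!\,2^{e-1}\bigl(1+\Lambda((X-1)^e)\bigr)=2^{e-1}e! .\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

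\noindent
Theorem~\ref{thm:main} determines the minimum rank asymptotically. It does not determine the minimum cardinality $A(n,2e)$ of a design of harmonic index $2e$.
Let $N(n,2e)$ be the minimum size of a spherical $2e$-design on $S^{n-1}$.
Then $A(n,2e)\leq N(n,2e)$, and for odd $e$ the proof of Proposition~\ref{prop:construction} gives $A(2m,2e)\leq2N(m,2e)$.
So, for either parity of $e$, any improvement of our constant for $A(n,2e)$ would improve the leading constant in the classical bound \eqref{eq:DGS}.
See \cite{D} for constructions of designs of fixed strength in large dimension.

Our proof gives no rate for the error term, and it requires $e$ to be fixed.
It would be interesting to have an inequality valid in every dimension.
For even $n$, we ask whether every design of harmonic index $2e$ satisfies
\[
|Y|\geq2\binom{n/2+e-1}{e}.
\]
Theorem~\ref{thm:main} confirms this up to a factor $1-o(1)$ for each fixed $e$, but we have not proved the exact inequality.
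Equality holds for antipodal halves of two orthogonal $E_8$ root systems ($n=16$, $e=3$), and for antipodal halves of the minimal vectors of two orthogonal Leech lattices ($n=48$, $e=5$).

\end{document}
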